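\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\F}{{\bf F}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Qb}{\overline{\bf Q}_p}
\newcommand{\Zb}{\overline{\bf Z}_p}
\newcommand{\m}{{\sf m}}
\newcommand{\St}{{\sf St}}
\newcommand{\Sym}{{\sf Symm}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cG}{{\cal G}}
\newcommand{\ul}{\underline}
\newenvironment{pf}{\noindent{\bf Proof.}}{\par\vspace{3mm}}
\newcommand{\rf}[1]{\par\vspace{2mm}\noindent[#1]}

\title{Hasse invariants in arbitrary weight and rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be any prime. Edixhoven and Khare used group cohomology to raise
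the weight of a mod $p$ eigenform on $GL_2$ from $2$ to $p+1$. We prove an
analogue in every rank, starting from every weight. On a definite unitary
group that is split above $p$, an irreducible mod $p$ Galois representation
arises from at least as many forms of weight $\lambda+(p-1)\rho$ as of
weight $\lambda$. Two shifts of this kind can be made on every reductive
group that is compact at infinity and unramified above $p$, with no
hypothesis on the eigenvalues. We also treat torsion classes of all weights
over imaginary quadratic fields, however $p$ decomposes.
\end{abstract}

\noindent Mathematics Subject Classification: 11F33

\section{The puzzle in higher rank}

Let $p$ be a prime and put $\F=\overline{\bf F}_p$. Multiplication by the
Hasse invariant raises the weight of a modular form mod $p$ by $p-1$,
whatever that weight is, and it changes neither the level nor the Hecke
eigenvalues. For forms on a group that is compact at infinity, or for the
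cohomology of a Bianchi manifold, there is nothing to multiply by.

Edixhoven and Khare [EK] found a substitute for the step from weight $2$ to
weight $p+1$. They assume $p\geq5$ and work over $\Q$, over imaginary
quadratic fields, and over cyclic totally real fields of even degree, with
$p$ inert. The step is puzzling because the two coefficient modules, the
trivial module and the Steinberg module $\St$, have no composition factor
in common. They explain it by Ihara's lemma.

The difficulty returns in arbitrarily large weights. An identity of Serre
(see [Re2, \S2]) gives, in the Grothendieck group of $GL_2({\bf F}_q)$,
$$
[\Sym^{r+q-1}]-[\Sym^{r}]=[{\det}^j]\,([\St]-[{\bf 1}])
\qquad\hbox{for } r=j(q+1).
$$
Reduzzi ([Re1], [Re2]) has constructed shifts on $GL_2$ from differential
operators, in particular for $p$ odd and unramified and weights between $3$
and $p+1$. Over totally real fields much also follows, under Taylor-Wiles
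hypotheses, from the weight part of Serre's conjecture (see [GLS]).

Less is known for $GL_n$. Herzig's change of weight ([H]) needs a certain
Hecke eigenvalue at $p$ to be non-zero, and whether sets of Serre weights
are closed under such shifts is a question of Gee, Herzig and Savitt
([GHS]). The change of weight theorem of [BLGGT] needs potentially
diagonalisable lifts of both weights and a large residual image. For $n=3$
and $p\geq5$ there is now the work [BLL] on the weight part of Serre's
conjecture, which uses patching.

In this note we raise the weight in every rank, from every starting weight,
and for every $p$. Let $S_\lambda(U)_\m$ be the space of characteristic
zero forms of weight $\lambda$ and small level $U$ on a definite unitary
group in $n$ variables whose Hecke eigenvalues reduce to a given system
$\m$. Suppose that the group is split at the places above $p$, and that the
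Galois representation attached to $\m$ is irreducible. A special case of
our main result (Theorem~1, where the setting is made precise) is
$$
\dim S_{\lambda+(p-1)\rho}(U)_\m\ \geq\ \dim S_\lambda(U)_\m,
\qquad \rho=(n-1,\ldots,1,0).
$$
The inequality corresponds to the injectivity of multiplication by the
Hasse invariant, and $n=2$, $\lambda=0$ is the step from $2$ to $p+1$. The
prime $p$ may be $2$, may ramify in the base field, and may divide the
level. One can replace $\rho$ by any strictly dominant weight, or by $e$
times any dominant weight if $e\geq n-1$. Non-parallel shifts are allowed
too.

The key is to regard a coefficient module as the sections of a line bundle
on the flag variety, and to filter it by vanishing at the rational points.
For $GL_2$ this is the filtration by powers of the $\Theta$ operator of
[AS]. The graded pieces are submodules of principal series, and raising the
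weight multiplies them pointwise by $\St$. We determine what can be lost in
this multiplication and what is gained in exchange. The gain outweighs the
loss in every generic representation of the $p$-adic group. This extends
the observation, made in [EK] after Khare, that an unramified principal
series of $GL_2(\Q_p)$ contains the Steinberg type.

Section~2 is about finite groups only. We apply it to unitary groups in
Section~3, to imaginary quadratic fields in Section~4, and to quaternion
algebras over totally real fields in Section~5.

\section{Resolving the puzzle}

Let $k$ be a field with $q$ elements, of characteristic $p$, and $G$ a
connected reductive group over $k$. Choose a maximal torus and a Borel
subgroup $T\subset B$ over $k$. Let $N$ be the unipotent radical of the
opposite Borel subgroup, and put $W=N_G(T)(k)/T(k)$. We fix a finite
non-empty family of embeddings $\tau\colon k\to\F$, with repetitions
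allowed, and put $\ul G=\prod_\tau G\otimes_{k,\tau}\F$, and likewise for
subgroups. Thus $G(k)\subset\ul G$. Modules for finite groups are finite
dimensional over $\F$, and $[M]\geq[M']$ means that each irreducible module
occurs in $M$ at least as often as in $M'$.

A weight is a character of $\ul T$, and the positive roots are those in
$\ul N$. For a dominant weight $\lambda$ we have the dual Weyl module
$$
\nabla(\lambda)=\{f\in\F[\ul G] : f(bg)=\lambda(b)f(g)
\hbox{ for } b\in\ul B\},
$$
on which $\ul G$ acts by right translation (see [J, II.2]). It has a unique
$\ul N$-invariant element $f_\lambda$ with $f_\lambda(1)=1$. This element
has weight $\lambda$ and generates the irreducible submodule $L(\lambda)$.
Computing $f_\lambda(t\dot w)$ for $t\in\ul T$ in two ways shows that
\begin{equation}\label{van}
f_\lambda(\dot w)=0\quad\hbox{if $w\in W$ does not fix }\lambda.
\end{equation}
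If $\lambda$ extends to a character of a parabolic subgroup containing
$\ul B$, then the transformation rule holds for all $b$ in that subgroup.

We call $\eta$ a {\it Hasse weight} if it is dominant and trivial on
$T(k)$, and we call it {\it regular} if its stabiliser in $W$ is trivial.
For $GL_n$ we take $B$ lower triangular and $T$ diagonal. A dominant weight
is then a family $(\eta_{\tau,1}\geq\cdots\geq\eta_{\tau,n})_\tau$. It is a
Hasse weight if $\prod_\tau\tau(t)^{\eta_{\tau,i}}=1$ for all $t\in k^*$
and all $i$. It is regular if for each $i<n$ there is a $\tau$ with
$\eta_{\tau,i}>\eta_{\tau,i+1}$. One example is $(q-1)\rho$ at a single
$\tau$ and $0$ at the others. Another is $(p-1)\rho$ at every $\tau$, if
all embeddings occur equally often.

We write $\Ind_P$ for induction from $P(k)$ to $G(k)$, realised on
functions, and $I(\chi)=\Ind_B\chi$ for a character $\chi$ of $T(k)$. For a
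Hasse weight $\eta$, let $R_\eta\subset I(1)$ consist of the restrictions
to $G(k)$ of the elements of $\nabla(\eta)$. If $R$ and $E$ are spaces of
functions, $R\cdot E$ is the span of the pointwise products.

Let $a\in I(1)$ have the value $(-1)^{\ell(w)}$ on $B(k)\dot w$ for each
$w\in W$, and the value $0$ elsewhere. It generates the Steinberg module
$\St\subset I(1)$, which is irreducible and projective (see [St]).

\begin{lemma}
If $\eta$ is a regular Hasse weight then $\St\subset R_\eta$. If $\eta'$ is
another one then $R_{\eta+\eta'}=I(1)$.
\end{lemma}

\begin{pf}
We have $G(k)=\coprod_w B(k)\dot wN(k)$. So by (\ref{van}) the restriction
of $f_\eta$ is the characteristic function $\phi$ of $B(k)N(k)$. For
$w\neq1$ the stabiliser in $N(k)$ of the coset $B(k)\dot w$ is a
non-trivial $p$-group. Hence the sum of the $N(k)$-translates of $a$ is
$\phi$. Thus $\phi$ lies in $\St$, and generates it. Finally
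$R_{\eta+\eta'}$ contains $a\phi$, which is the characteristic function of
$B(k)$ and generates $I(1)$.
\end{pf}

\begin{lemma}
Let $P\supset B$ be a parabolic subgroup over $k$, and $\eta$ a Hasse
weight that extends to a character of $\ul P$. Let $\lambda$ be dominant
and $\sigma$ a $G(k)$-module. There are finitely many irreducible
$P(k)$-modules $\kappa_j$ and submodules $E_j\subset\Ind_P\kappa_j$ such
that
$$
[\nabla(\lambda)\otimes\sigma]=\sum_j[E_j],\qquad
[\nabla(\lambda+\eta)\otimes\sigma]\geq\sum_j[R_\eta\cdot E_j].
$$
\end{lemma}

\begin{pf}
Put $M=\nabla(\lambda)\otimes\sigma$ and
$M'=\nabla(\lambda+\eta)\otimes\sigma$. We view both in
$\F(\ul G)\otimes\sigma$, where $\F(\ul G)$ is the function field. Let
$\cO\subset\F(\ul G)$ be the local ring of $\ul P\backslash\ul G$ at the
trivial coset, with maximal ideal ${\sf n}$. For $h\in\nabla(\eta)$ and
$g\in G(k)$ we have
\begin{equation}\label{val}
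(gh)/f_\eta\in\cO,\qquad (gh)/f_\eta\equiv h(g)\pmod{{\sf n}}.
\end{equation}
The group $P(k)$ is generated by $T(k)$ and unipotent elements, so $\eta$
is trivial on it. Hence $(bf_\eta)/f_\eta\equiv1$ for $b\in P(k)$.

The $\cO$-module $\cM=\cO M$ is finitely generated and stable under $P(k)$.
Refine its ${\sf n}$-adic filtration to a $P(k)$-stable chain
$\cM=\cM_0\supset\cM_1\supset\cdots$ with irreducible quotients
$\kappa_j=\cM_j/\cM_{j+1}$. Then ${\sf n}\cM_j\subset\cM_{j+1}$, and
$\bigcap\cM_j=0$ by Krull's theorem. Define $G(k)$-submodules
\begin{align*}
M_j&=\{f\in M : gf\in\cM_j\hbox{ for all }g\in G(k)\},\\
M'_j&=\{f\in M' : (gf)/f_\eta\in\cM_j\hbox{ for all }g\in G(k)\}.
\end{align*}
We have $M_0=M$, and $M_j=0$ for large $j$.

For $f\in M_j$ let $s_j(f)$ be the function that sends $g$ to the class of
$gf$ in $\kappa_j$. For $f\in M'_j$ define $s'_j(f)$ in the same way with
$(gf)/f_\eta$. Both functions lie in $\Ind_P\kappa_j$. For the second one
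this follows from
$$
(bgf)/f_\eta=\big((bf_\eta)/f_\eta\big)\cdot b\big((gf)/f_\eta\big).
$$
The maps $s_j$ and $s'_j$ are $G(k)$-equivariant, with kernels $M_{j+1}$
and $M'_{j+1}$. Let $E_j$ be the image of $s_j$. This gives the first
formula. If $h\in\nabla(\eta)$ and $f\in M_j$, then (\ref{val}) shows that
$hf\in M'_j$ and $s'_j(hf)(g)=h(g)s_j(f)(g)$. So the image of $s'_j$
contains $R_\eta\cdot E_j$, which gives the second.
\end{pf}

In the next three lemmas $G=GL_n$ with $n\geq2$. We first study
$\St\cdot E$. Fix $\chi=(\chi_1,\ldots,\chi_n)$ and put
$\Delta=\{i<n:\chi_i=\chi_{i+1}\}$. For $J\subset\Delta$ let $\bar J$ be
its complement in $\Delta$. Let $P_J\supset B$ be the parabolic subgroup
whose Levi factor has the simple roots indexed by $J$, and let $W_J$ and
$\St_J$ be the Weyl group and the Steinberg module of that factor. Using
the determinants of the blocks, we extend $\chi$ to a character $\chi_J$ of
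$P_J(k)$. The submodules
$$
I_J^+=\Ind_{P_J}\chi_J,\qquad I_J^-=\Ind_{P_J}(\chi_J\otimes\St_J)
$$
of $I(\chi)$ are direct summands, because $[P_J(k):B(k)]$ is prime to $p$
and $\St_J$ is projective for the Levi factor.

We recall the following from [H, \S2.1], working with a single embedding of
$k$. The irreducible $G(k)$-modules are the $L(\nu)$ with
$0\leq\nu_i-\nu_{i+1}\leq q-1$, where $\nu$ matters only modulo
$(q-1)(1,\ldots,1)$. The coinvariants of $L(\nu)$ under the unipotent
radical of $P(k)$, for $P\supset B$, form the irreducible module of highest
weight $\nu$ for the Levi factor.

By Frobenius reciprocity the socle of $I(\chi)$ is therefore the sum of the
$L(\nu)$ with $\nu|_{T(k)}=\chi$, each taken once. They are indexed by the
sets $J=\{i:\nu_i=\nu_{i+1}\}$, which run through all subsets of $\Delta$,
and we call them $V_J$. For the same reason
\begin{equation}\label{soc}
V_{J'}\subset I_J^+\iff J\subset J',\qquad\quad
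V_{J'}\subset I_J^-\iff J\cap J'=\emptyset .
\end{equation}
Decompose $I(\chi)$ into indecomposable modules. By the Krull-Schmidt
theorem, each direct summand of $I(\chi)$ is isomorphic to a sum of some of
these. Applying this to the $I^+_{\{i\}}$, we see from (\ref{soc}) that no
two of the $V_J$ lie in the same indecomposable summand. Thus
\begin{equation}\label{dec}
I(\chi)=\bigoplus_{J\subset\Delta}Y_J,\qquad
I_J^+\cong\bigoplus_{J'\supset J}Y_{J'},\qquad
I_J^-\cong\bigoplus_{J'\cap J=\emptyset}Y_{J'},
\end{equation}
where $Y_J$ has socle $V_J$. A family $\cJ$ of subsets of $\Delta$ is
called {\it increasing} if it contains every subset of $\Delta$ that
contains one of its members.

\begin{lemma}
For each submodule $E\subset I(\chi)$ there is an increasing family $\cJ$
such that
$$
[E]\leq\sum_{J\in\cJ}[Y_J],\qquad
[\St\cdot E]\geq\sum_{J\in\cJ}[Y_{\bar J}].
$$
\end{lemma}

\begin{pf}
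Let $\cJ$ be the increasing family generated by the $J$ with
$V_J\subset E$. The projection $E\to\bigoplus_{J\in\cJ}Y_J$ is injective on
the socle, hence injective. This is the first inequality.

Suppose that $V_J\cong L(\nu)$ lies in $E$. Then $E$ contains the
restriction $\phi_J$ of $f_\nu$. This function equals $\chi_J$ on $P_J(k)$,
and by (\ref{van}) it vanishes at $\dot w$ for $w\notin W_J$. So $a\phi_J$
is supported on $P_J(k)$, where it is a generator of $\chi_J\otimes\St_J$.
Hence $I_J^-\subset\St\cdot E$.

We claim that $\St\cdot E$ projects onto $Y=\bigoplus_{J\in\cJ}Y_{\bar J}$.
If not, there is an irreducible quotient $Q$ of $Y$ such that the map
$I(\chi)\to Y\to Q$ kills $\St\cdot E$. Now $Q$ is a quotient of some
$Y_{\bar J}$, where $J$ contains a set $J_0$ with $V_{J_0}\subset E$. By
(\ref{dec}), $Q$ is a quotient of the direct summand $I^-_{J_0}$. So there
is also a map $I(\chi)\to Q$ that does not kill $\St\cdot E$. This is
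impossible, since $\Hom(I(\chi),Q)=\Hom(Q^\vee,I(\chi^{-1}))$ has dimension
at most one.
\end{pf}

For weights that are not regular we use Grassmannians. Put
$\omega_d=(1,\ldots,1,0,\ldots,0)$, with $d$ ones. Every Hasse weight
decomposes as
\begin{equation}\label{fund}
\eta=\eta^{(1)}+\cdots+\eta^{(n)},\qquad
\eta^{(d)}_\tau=(\eta_{\tau,d}-\eta_{\tau,d+1})\,\omega_d,\qquad
\eta_{\tau,n+1}=0.
\end{equation}
Each $\eta^{(d)}$ is a Hasse weight, and adding $\eta^{(n)}$ to $\lambda$
does not change the $G(k)$-module $\nabla(\lambda)$. Fix $d<n$, and let
$P\supset B$ have blocks of sizes $d$ and $n-d$. Taking the span of the
first $d$ rows identifies $P(k)\backslash G(k)$ with the set of $d$-planes
in $k^n$. Let $C=\Ind_P1$ be the space of functions on this set, and $C^0$
the subspace of functions with sum zero. Then $C={\bf 1}\oplus C^0$. If
$n=2$ then $C^0=\St$.

\begin{lemma}
Let $\eta=(c_\tau\omega_d)_\tau$ be a non-zero Hasse weight. Then
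$R_{e\eta}\supset C^0$ for $e\geq n-1$, and $R_{e\eta}=C$ for $e\geq n$.
\end{lemma}

\begin{pf}
By (\ref{soc}) the socle of $C$ is ${\bf 1}\oplus R$, with
$R\cong L((q-1)\omega_d)$. The module $R$ is spanned by the translates of
the functions $z^{q-1}$, with $z$ a Pl\"ucker coordinate. The restriction
of $\prod_\tau z(g_\tau)^{c_\tau}\in\nabla(\eta)$ is $z^{q-1}$, so
$R_{e\eta}$ contains the $e$-fold product $R^e$. As $R$ is spanned by
idempotents, $R^e\subset R^{e+1}$.

We claim that some element of $R^n$ has non-zero sum. The computation is
familiar from Frobenius splitting (cf.\ [Kn]). Let $z_0$ be the first
Pl\"ucker coordinate. The planes with $z_0\neq0$ are the row spaces of the
matrices $(1\,|\,X)$, with $X=(x_{ij})$ of size $d\times(n-d)$. Each of the
$n-1$ diagonals of $X$ is the main diagonal of a square submatrix. The
determinants of these submatrices are, up to sign, Pl\"ucker coordinates
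$z_1,\ldots,z_{n-1}$. The polynomial $(z_1\cdots z_{n-1})^{q-1}$ in the
$x_{ij}$ is homogeneous, with lexicographically leading term
$\prod x_{ij}^{q-1}$. Each of its other monomials has an exponent less than
$q-1$, and so has sum zero over $k^{d(n-d)}$. Hence
$(z_0z_1\cdots z_{n-1})^{q-1}\in R^n$ has sum $\pm1$.

Let $e\geq n-1$, and let $Z\subset C$ be the orthogonal complement of $R^e$
for the pairing $\sum_xf(x)f'(x)$. By the claim $R\not\subset Z$. The socle
of $C^0$ is $R$, so $Z\cap C^0=0$. Thus $Z$ has dimension at most one. It
therefore lies in the socle of $C$, hence in ${\bf 1}$, and so
$R^e\supset C^0$. If $e\geq n$ the claim also gives
${\bf 1}\not\subset Z$, so that $R^e=C$.
\end{pf}

\begin{lemma}
Let $\kappa$ be an irreducible $P(k)$-module and $E\subset\Ind_P\kappa$ a
submodule. Either $E\subset C^0\cdot E$, or $E$ is a character
$\psi\circ\det$ and $C^0\cdot E\cong E\otimes C^0$.
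\end{lemma}

\begin{pf}
We may assume $E\neq0$. Suppose that some $f\in E$ is non-zero on a coset
$x$ and zero on a coset $y$. If $\delta_x$ and $\delta_y$ are their
characteristic functions, then $(\delta_x-\delta_y)f$ is non-zero and
supported on $x$. So it generates $\Ind_P\kappa$.

Otherwise evaluation at $1$ is injective on $E$, and $E\cong\kappa$ as
$P(k)$-modules. The unipotent radical of $P(k)$ then acts trivially on $E$,
and its conjugates generate $SL_n(k)$. So $E$ is a character
$\psi\circ\det$, spanned by a function that vanishes nowhere.
\end{pf}

\begin{cor}
Let $\lambda$ be a dominant weight. For any $G$ and any two regular Hasse
weights $\eta,\eta'$ we have
$[\nabla(\lambda+\eta+\eta')]\geq[\nabla(\lambda)]$. For $G=GL_n$, any
Hasse weight $\eta$ and any $e\geq n$ we have
$[\nabla(\lambda+e\eta)]\geq[\nabla(\lambda)]$.
\end{cor}

\begin{pf}
If $R$ contains the constant functions then $R\cdot E\supset E$. So the
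first statement follows from Lemmas~1 and~2. The second follows from
Lemmas~2 and~4, applied to the non-zero terms of (\ref{fund}) with $d<n$,
one at a time.
\end{pf}

A single regular Hasse weight does not suffice in Corollary~1, as the
trivial module and $\St$ show. To make the single shift we need an
automorphic input.

\section{Definite unitary groups}

Let $F^+\neq\Q$ be a totally real field and $F$ a totally imaginary
quadratic extension of it. Let $\cG$ be the unitary group of a totally
definite hermitian space of dimension $n\geq2$ over $F$, and assume that
$\cG$ is quasi-split at all finite places. Let $U=\prod U_w$ be an open
compact subgroup of $\cG({\bf A}_f)$ that is {\it small}, in the sense that
$U_w$ has no element of order $p$ for some $w\nmid p$.

For a module $M$ over $U_p=\prod_{w|p}U_w$, let $S(U,M)$ be the module of
functions $f\colon\cG(F^+)\backslash\cG({\bf A}_f)\to M$ with
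$f(gu)=u_p^{-1}f(g)$ for $u\in U$. It is a finite sum of invariants of $M$
under finite groups of order prime to $p$. So it is exact in $M$ and
commutes with change of coefficients. For a dominant weight $\lambda$ let
$V_\lambda$ be the irreducible algebraic representation of
${\rm Res}_{F^+/\Q}\,\cG$ over $\Qb$ with that highest weight, and put
$S_\lambda(U)=S(U,V_\lambda)$.

We use the unramified Hecke operators at the places that split in $F$,
omitting a finite set that contains those above $p$. Let $\m$ be a system
of eigenvalues in $\F$ that occurs in some weight. A subscript $\m$ denotes
the sum of the generalised eigenspaces whose eigenvalues reduce to $\m$.
Attached to $\m$ is a semisimple representation
$\bar r_\m\colon G_F\to GL_n(\F)$ (see [Gu, \S2]). We call $\m$
{\it non-degenerate} if $\bar r_\m$ has no subrepresentation of the form
$s\oplus s(1)$ with $s\neq0$. This holds in particular if $\bar r_\m$ is
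irreducible.

Fix a place $v|p$ of $F^+$ that splits in $F$, with residue field $k$.
Identify $\cG(F_v^+)$ with $GL_n(F^+_v)$ in such a way that $U_v$ lies in
$K=GL_n(\cO_v)$. We apply Section~2 to $GL_n$ over $k$, with one embedding
$k\to\F$ for each continuous embedding $F^+_v\to\Qb$. The resulting Hasse
weights are called {\it Hasse weights at $v$}. The next lemma is well
known.

\begin{lemma}
If $\m$ is non-degenerate, then every automorphic representation $\pi$ of
$\cG$ whose eigenvalues reduce to $\m$ is generic at $v$.
\end{lemma}

\begin{pf}
By [L, Cor.~5.3] there is an isobaric sum of conjugate self-dual discrete
automorphic representations $\Pi_i$ of general linear groups over $F$ that
agrees with $\pi$ at every split place. By [MW] each $\Pi_i$ is built from
$b_i\geq1$ consecutive twists of a cuspidal representation. The Galois
representation of $\pi$ is by construction a direct sum of terms
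$s_i\oplus s_i(1)\oplus\cdots\oplus s_i(b_i-1)$ (see [Gu, \S2]). So
non-degeneracy forces all the $\Pi_i$ to be cuspidal. Their local
components are then unitary and generic. The representation induced from
them is irreducible by [B], so it is $\pi_v$, and it is generic.
\end{pf}

Write $V_\lambda=V^v\otimes V_{\lambda_v}$, and let $\overline V{}^v$ be
the reduction of a $\Zb$-lattice in $V^v$ that is stable under the $U_w$
with $w|p$, $w\neq v$. For a $GL_n(k)$-module $M$ put
$$
\mu(M)=\dim S(U^vK,\overline V{}^v\otimes M)_\m .
$$
This is a non-negative function that is additive in exact sequences.

\begin{lemma}
Let $\m$ be non-degenerate.
\begin{enumerate}
\item For every $\chi$ and every increasing family $\cJ$ we have
$\sum_{J\in\cJ}\mu(Y_{\bar J})\geq\sum_{J\in\cJ}\mu(Y_J)$.
\item For every $d<n$ and every character $E=\psi\circ\det$ we have
$\mu(E\otimes C^0)\geq\mu(E)$.
\end{enumerate}
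\end{lemma}

\begin{pf}
Let $\tilde\chi$ be the Teichm\"uller lift of $\chi$. Then $I_J^+$ is a
reduction of the $\Qb$-representation
$\tilde I_J^+=\Ind_{P_J}\tilde\chi_J$. Computing $\mu$ in characteristic
zero gives
$$
\mu(I_J^+)=\sum_\pi a_J(\pi),\qquad
a_J(\pi)=\dim\Hom_K(\tilde I_J^+,\pi).
$$
Here $\pi$ runs, with multiplicities independent of $J$, through the
contragredients of the components at $v$ of automorphic representations
whose eigenvalues reduce to $\m$. We keep only the finitely many with
$a_\emptyset(\pi)\neq0$. They are generic by Lemma~6.

Such a $\pi$ has a non-zero vector fixed by a pro-$p$ Iwahori subgroup, so
it is a constituent of a tamely ramified principal series ([MP, \S6]). By
the classification of generic representations ([Z, Thm.~9.7]), it is
parabolically induced from twists of Steinberg representations of
$GL_{n_1},\ldots,GL_{n_r}$ by tamely ramified characters. The invariants of
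$\pi$ under the kernel of $K\to GL_n(k)$ are therefore parabolically
induced from $\bigotimes_i(\St_{n_i}\otimes\xi_i\circ\det)$, for certain
characters $\xi_i$ of $k^*$.

We compute $a_J(\pi)$ by Mackey's formula. The double cosets correspond to
the matrices $(c_{ib})$ of non-negative integers whose row sums are the
$n_i$ and whose column sums are the sizes of the blocks $b$ of $P_J$. A
parabolic restriction of a Steinberg representation is again Steinberg, and
$\St_c$ is irreducible of dimension greater than one for $c>1$. So a matrix
contributes $1$ if all $c_{ib}\leq1$ and if $\xi_i$ is the character that
$\tilde\chi$ assigns to $b$ whenever $c_{ib}=1$. Otherwise it contributes
$0$.

Consider the words $u=(u_1,\ldots,u_n)$ in which the letter $i$ occurs
$n_i$ times and $\xi_{u_j}=\tilde\chi_j$ for all $j$. Put
$$
A(u)=\{j\in\Delta:u_j<u_{j+1}\},\qquad D(u)=\{j\in\Delta:u_j>u_{j+1}\}.
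$$
In each block $b$ we can list the $i$ with $c_{ib}=1$ in increasing order,
or else in decreasing order. This shows that
$$
a_J(\pi)=\#\{u:J\subset A(u)\}=\#\{u:J\subset D(u)\}.
$$
By (\ref{dec}) and descending induction on $J$, it follows that
$$
\mu(Y_J)=\#\{(\pi,u):A(u)=J\}=\#\{(\pi,u):D(u)=J\}.
$$
Since $A(u)\subset\overline{D(u)}$ and $\cJ$ is increasing, we get
$$
\sum_{J\in\cJ}\mu(Y_J)=\#\{(\pi,u):A(u)\in\cJ\}
\leq\#\{(\pi,u):\overline{D(u)}\in\cJ\}=\sum_{J\in\cJ}\mu(Y_{\bar J}).
$$

For the second statement take $\chi=(\psi,\ldots,\psi)$, so that
$E=I^+_\Delta$ and $E\otimes C=I^+_{\Delta\setminus\{d\}}$. If
$a_\Delta(\pi)\neq0$ there is a strictly increasing word, so all $n_i=1$.
Then $a_\Delta(\pi)=1$ and
$a_{\Delta\setminus\{d\}}(\pi)=\binom nd\geq2$. Hence
$\mu(E\otimes C)\geq2\mu(E)$.
\end{pf}

We can now prove the main result.

\begin{theorem}
Let $p$ be any prime, $v|p$ a place of $F^+$ that splits in $F$, and $U$ a
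small level. Let $\m$ be non-degenerate, for instance with $\bar r_\m$
irreducible. Let $\lambda$ be any dominant weight and $\eta$ a Hasse weight
at $v$.
\begin{enumerate}
\item If $\eta$ is regular, then
$\dim S_{\lambda+\eta}(U)_\m\geq\dim S_\lambda(U)_\m$.
\item For arbitrary $\eta$ and every $e\geq n-1$ we have
$\dim S_{\lambda+e\eta}(U)_\m\geq\dim S_\lambda(U)_\m$.
\end{enumerate}
\end{theorem}

\begin{pf}
Let $\sigma$ be the semisimplification of the $K$-module $\F[K/U_v]$. It is
a $GL_n(k)$-module, since the kernel of $K\to GL_n(k)$ is a pro-$p$ group.
The representation $V_{\lambda_v}$ has a $K$-stable lattice with reduction
$\nabla(\lambda_v)$ (see [J, II.8]). So Shapiro's lemma gives
$$
\dim S_\lambda(U)_\m=\mu(\nabla(\lambda_v)\otimes\sigma).
$$
The same formula, with the same function $\mu$, holds for the shifted
weights.

For the first statement apply Lemma~2 with $P=B$. The $\kappa_j$ are then
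characters of $T(k)$. By Lemmas~1, 3 and~7 we have
$\mu(R_\eta\cdot E_j)\geq\mu(\St\cdot E_j)\geq\mu(E_j)$, and we sum
over~$j$.

For the second, (\ref{fund}) reduces us to the case of a non-zero
$\eta=(c_\tau\omega_d)_\tau$ with $d<n$. Apply Lemma~2 to $e\eta$ and the
corresponding maximal parabolic subgroup. By Lemmas~4, 5 and~7 we have
$\mu(R_{e\eta}\cdot E_j)\geq\mu(C^0\cdot E_j)\geq\mu(E_j)$, and we sum
again.
\end{pf}

Applying the theorem at each place above $p$ in turn gives the inequality
of Section~1, and in particular the following congruences.

\begin{cor}
Suppose that all places of $F^+$ above $p$ split in $F$. An irreducible
representation $G_F\to GL_n(\F)$ that arises from an eigenform in
$S_\lambda(U)$ arises as well from an eigenform in
$S_{\lambda+(p-1)\rho}(U)$.
\end{cor}

If we use Corollary~1 in place of Lemma~7, we need only that $\mu$ is
additive and non-negative. This is true for any group that is compact at
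infinity, with the same definitions, and so we obtain:

\begin{prop}
Let $\cG$ be a connected reductive group over a totally real field, compact
at all infinite places and unramified at a place $v|p$. Let $U$ be small,
with $U_v$ contained in a hyperspecial subgroup. Let $\eta$ and $\eta'$ be
regular Hasse weights at $v$. Then
$\dim S_{\lambda+\eta+\eta'}(U)_\m\geq\dim S_\lambda(U)_\m$ for every
dominant $\lambda$ and every mod $p$ system $\m$ of Hecke eigenvalues away
from $p$.
\end{prop}

\noindent{\bf Remarks.}
\begin{enumerate}
\item For $n=2$, Theorem~1 covers every Hasse weight. For $n\geq3$ we have
not been able to treat the shifts $e\eta$ with $\eta$ not regular and
$1\leq e\leq n-2$. When the two dual Weyl modules are irreducible, the case
$e=1$ is a form of the question in [GHS].
\item We do not prove Theorem~1 at places $v$ that are not split. Our
argument uses that all the relevant local components are generic, which
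cannot be expected for groups other than $GL_n$.
\end{enumerate}

\section{Imaginary quadratic fields}

Now let $F$ be an imaginary quadratic field. The prime $p$ is still
arbitrary, and may be split, inert or ramified. Let $U=\prod U_w$ be a neat
open compact subgroup of $GL_2({\bf A}_{F,f})$ with $U_w=GL_2(\cO_w)$ for
$w|p$, and let $Y_U$ be the associated non-compact hyperbolic $3$-manifold.
Each module $V$ for $\overline G=\prod_{w|p}GL_2(k_w)$ gives a local system
on $Y_U$. An example is $\nabla(\lambda)=\bigotimes_{w|p}\nabla(\lambda_w)$.

A system of eigenvalues in $\F$ is {\it Eisenstein} if there are ray class
characters $\psi_1$, $\psi_2$ such that $T_w$ has eigenvalue
$\psi_1(w)+\psi_2(w)$ for almost all $w$. Fix a system $\m$ that is not
Eisenstein. The functor $H^1(Y_U,-)_\m$ need not be exact, and its classes
need not lift to characteristic zero. The next two lemmas replace these two
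properties.

\begin{lemma}
For a $\overline G$-module $V$, the group $H^1(Y_U,V)_\m$ vanishes if and
only if $H^1(Y_U,V')_\m$ vanishes for every composition factor $V'$ of $V$.
\end{lemma}

\begin{pf}
At every level the connected components are indexed by a ray class group,
through the determinant. So $H^0$ is Eisenstein, and $H^i(Y_U,V)_\m=0$ for
$i\neq1,2$.

The difference $\dim H^1(Y_U,V)_\m-\dim H^2(Y_U,V)_\m$ is additive in $V$,
and we claim that it is zero. By Brauer's theorem the Grothendieck group of
$\overline G$ is generated by reductions of representations over $\Qb$. For
these the Euler characteristic can be computed in characteristic zero.
There the $\m$-part of the cohomology is cuspidal, and a cuspidal
representation contributes equally to degrees $1$ and $2$ (see [Ha]). This
proves the claim.

Suppose that $H^1(Y_U,V)_\m=0$, so that also $H^2(Y_U,V)_\m=0$. By the long
exact sequence, $H^1(Y_U,-)_\m$ vanishes on the submodules of $V$, and
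$H^2(Y_U,-)_\m$ vanishes on its quotients. By the claim both vanish on all
subquotients. The converse follows from the long exact sequence alone.
\end{pf}

Fix $v|p$. The following is the argument of Ihara and Ribet that is used in
[EK]. We pass to a deeper level in order to allow coefficients and the
primes $2$ and $3$.

\begin{lemma}
If $GL_2(k_v)$ acts on $V$ by a character $\psi\circ\det$, there is a Hecke
equivariant injection $H^1(Y_U,V)_\m\to H^1(Y_U,V\otimes\St)_\m$, where
$\St$ is the Steinberg module at $v$.
\end{lemma}

\begin{pf}
Extend $\psi$ to $F_v^*$, so that $GL_2(F_v)$ acts on $V$. Let
$U_0\subset U$ have Iwahori level at $v$. We have the degeneracy map
$$
\alpha\colon H^1(Y_U,V)^2\longrightarrow H^1(Y_{U_0},V)
=H^1(Y_U,V)\oplus H^1(Y_U,V\otimes\St).
$$
It sends the first factor isomorphically onto the first summand. So it is
enough to show that $\alpha$ is injective on the $\m$-part.

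Let $U'=U'^vU_v$ be an open normal subgroup of $U$. The kernel of
$H^1(Y_U,V)\to H^1(Y_{U'},V)$ is $H^1(U/U',H^0(Y_{U'},V))$, which is
Eisenstein. Thus it is enough to show that a pair $(x,y)$ in the kernel of
$\alpha$ becomes zero at some such level $U'$.

First take $U'$ so that $U'^v$ acts trivially on $V$. The two maps
$Y_{U'_0}\to Y_{U'}$ are bijective on connected components. A component of
$Y_{U'_0}$ has fundamental group $\Gamma\cap\Gamma'$, where $\Gamma$ and
$\Gamma'$ are those of its two images. By neatness these lie in $SL_2(F)$.
They are the stabilisers of two adjacent vertices of the tree at $v$ in a
group $\Lambda=SL_2(F)\cap gU'^vg^{-1}$, the intersection being taken away
from $v$. As $\Lambda$ is dense in $SL_2(F_v)$, it is the amalgam of
$\Gamma$ and $\Gamma'$ along $\Gamma\cap\Gamma'$ ([S2, II.1.4]).

Hence $x$ and $-y$ glue to a homomorphism $\Lambda\to V$. Its image is
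finite, because $\Lambda$ is finitely generated. By [S1, Thm.~2] the
congruence kernel of $SL_2$ over the ring of $\{v\}$-integers of $F$ is
trivial. So this homomorphism vanishes on a congruence subgroup of level
prime to $v$. There are finitely many components, so $x$ and $y$ both
become zero after we shrink $U'^v$.
\end{pf}

\begin{theorem}
Let $\lambda$ be any dominant weight and $\eta$ any Hasse weight at a place
$v|p$. A non-Eisenstein system of Hecke eigenvalues that occurs in
$H^1(Y_U,\nabla(\lambda))$ occurs in $H^1(Y_U,\nabla(\lambda+\eta))$.
\end{theorem}

\begin{pf}
If $\eta$ is not regular then $\eta=\eta^{(2)}$ and the two modules are
isomorphic. So let $\eta$ be regular. Write
$\nabla(\lambda)=V^v\otimes\nabla(\lambda_v)$, and call a
$GL_2(k_v)$-module $M$ {\it negligible} if $H^1(Y_U,V^v\otimes M)_\m=0$. By
Lemma~8 a module is negligible if and only if its composition factors are.

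Suppose that $\nabla(\lambda_v+\eta)$ is negligible, and let the $E_j$ be
as in Lemma~2, with $P=B$ and $\sigma={\bf 1}$. By Lemma~1 each
$\St\cdot E_j$ is negligible. By Lemmas~5 and~9 each $E_j$ is then
negligible, and hence so is $\nabla(\lambda_v)$.
\end{pf}

\noindent{\bf Remarks.}
\begin{enumerate}
\item For $\lambda=0$, $p\geq5$ inert and $\eta=(p-1)\rho$ this is the
weight shift of [EK, \S3], for non-Eisenstein systems. As there, the
conclusion concerns classes mod $p$, which may be torsion.
\item Lemmas~8 and~9 use that the cohomology lies in degrees $1$ and $2$.
We have no analogue of Theorem~2 for torsion classes over other fields with
a complex place.
\end{enumerate}

\section{Totally real fields}

Let $F$ be totally real, and $D$ a totally definite quaternion algebra over
$F$ that is split above $p$. Let $U=\prod U_w$ be open compact in
$(D\otimes{\bf A}_{F,f})^*$, with $U_w=GL_2(\cO_w)$ for $w|p$. Assume that
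the finite groups $(D^*\cap gUg^{-1})/(F^*\cap U)$ have order prime to $p$.
For a $\overline G$-module $V$ define $S(U,V)$ as in Section~3. The groups
$D^*\cap gUg^{-1}$ act on $V$ through quotients of order prime to $p$, so
$S(U,V)$ is exact in $V$.

\begin{prop}
For every prime $p$, every dominant $\lambda$, every Hasse weight $\eta$ at
a place $v|p$ and every non-Eisenstein $\m$ we have
$$
\dim S(U,\nabla(\lambda+\eta))_\m\ \geq\ \dim S(U,\nabla(\lambda))_\m .
$$
\end{prop}

\begin{pf}
We may again take $\eta$ regular. By exactness and Lemmas~1, 2 and~5, it
suffices to prove the analogue of Lemma~9. If $(x,y)$ is in the kernel of
the degeneracy map, then each of $x$ and $y$ is invariant under two
adjacent maximal compact subgroups of $SL_2(F_v)$, hence under $SL_2(F_v)$.
By strong approximation $x$ and $y$ factor through the reduced norm, so
they are Eisenstein.
\end{pf}

\noindent{\bf Remarks.}
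\begin{enumerate}
\item Let $v$ be unramified, and let $(c_\tau)$ be the weight of a product
of Goren's partial Hasse invariants at $v$ (see [G]). If all $c_\tau\geq0$
then $(c_\tau,0)_\tau$ is a Hasse weight. So Proposition~2 gives
non-parallel shifts of the kind asked for in [EK, \S4].
\item The hypothesis on $\m$ cannot be dropped. Take $F=\Q$ and $p=5$, and
let $U$ come from the Hurwitz order in the Hamilton quaternions. Then
$S(U,V)$ is the space of invariants in $V$ of the binary tetrahedral group.
It is non-zero for $V={\bf 1}$ and zero for $V=\Sym^4$. It is non-zero
again for $V=\Sym^8$, in agreement with Corollary~1.
\end{enumerate}

\section{References}

\rf{AS} A.~Ash, G.~Stevens, {\it Modular forms in characteristic $l$ and
special values of their $L$-functions}, Duke Math. J. 53 (1986), 849--868.

\rf{B} J.~Bernstein, {\it $P$-invariant distributions on $GL(N)$ and the
classification of unitary representations of $GL(N)$ (non-archimedean
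case)}, Lecture Notes in Math. 1041, Springer, 1984, 50--102.

\rf{BLGGT} T.~Barnet-Lamb, T.~Gee, D.~Geraghty, R.~Taylor, {\it Potential
automorphy and change of weight}, Ann. of Math. 179 (2014), 501--609.

\rf{BLL} R.~Bartlett, B.~V.~Le~Hung, B.~Levin, {\it Resolutions of spaces
of crystalline representations and modularity}, with an appendix by
A.~Dotto, arXiv:2604.17466.

\rf{EK} B.~Edixhoven, C.~Khare, {\it Hasse invariant and group cohomology},
Doc. Math. 8 (2003), 43--50.

\rf{G} E.~Z.~Goren, {\it Hasse invariants for Hilbert modular varieties},
Israel J. Math. 122 (2001), 157--174.

\rf{GHS} T.~Gee, F.~Herzig, D.~Savitt, {\it General Serre weight
conjectures}, J. Eur. Math. Soc. 20 (2018), 2859--2949.

\rf{GLS} T.~Gee, T.~Liu, D.~Savitt, {\it The weight part of Serre's
conjecture for $GL(2)$}, Forum Math. Pi 3 (2015), e2.

\rf{Gu} L.~Guerberoff, {\it Modularity lifting theorems for Galois
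representations of unitary type}, Compos. Math. 147 (2011), 1022--1058.

\rf{H} F.~Herzig, {\it The classification of irreducible admissible mod $p$
representations of a $p$-adic $GL_n$}, Invent. Math. 186 (2011), 373--434.

\rf{Ha} G.~Harder, {\it Eisenstein cohomology of arithmetic groups. The
case $GL_2$}, Invent. Math. 89 (1987), 37--118.

\rf{J} J.~C.~Jantzen, {\it Representations of algebraic groups}, second
edition, Amer. Math. Soc., 2003.

\rf{Kn} A.~Knutson, {\it Frobenius splitting, point-counting, and
degeneration}, arXiv:0911.4941.

\rf{L} J.-P.~Labesse, {\it Changement de base CM et s\'eries discr\`etes},
in On the stabilization of the trace formula, International Press, 2011,
429--470.

\rf{MP} A.~Moy, G.~Prasad, {\it Jacquet functors and unrefined minimal
$K$-types}, Comment. Math. Helv. 71 (1996), 98--121.

\rf{MW} C.~M{\oe}glin, J.-L.~Waldspurger, {\it Le spectre r\'esiduel de
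$GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989), 605--674.

\rf{Re1} D.~Reduzzi, {\it Reduction mod $p$ of cuspidal representations of
$GL_2({\bf F}_{p^n})$ and symmetric powers}, J. Algebra 324 (2010),
3507--3531.

\rf{Re2} D.~Reduzzi, {\it Cohomological weight shiftings for automorphic
forms on definite quaternion algebras}, arXiv:1110.6871.

\rf{S1} J-P.~Serre, {\it Le probl\`eme des groupes de congruence pour
$SL_2$}, Ann. of Math. 92 (1970), 489--527.

\rf{S2} J-P.~Serre, {\it Trees}, Springer, 1980.

\rf{St} R.~Steinberg, {\it Prime power representations of finite linear
groups II}, Canad. J. Math. 9 (1957), 347--351.

\rf{Z} A.~Zelevinsky, {\it Induced representations of reductive $p$-adic
groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 165--210.

\end{document}
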